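\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
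\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ty}[3]{$(\sigma_{#1},\sigma_{#2},\sigma_{#3})$}

\begin{document}

\title{Klein four subgroups and restricted root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting points of order two on maximal flats of compact symmetric spaces, we give a
short proof of the theorem of Huang and Yu which classifies the Klein four subgroups of
$\Aut(\fru_0)$, for $\fru_0$ a compact simple Lie algebra, and asserts that they are
regular. Regularity is explained by the geodesic symmetry at a midpoint. We start from
Cartan's classification of single involutions and do not compute their centralizers.
\end{abstract}

\maketitle

\section{Introduction}

Commuting pairs of involutions of a compact simple Lie algebra $\fru_0$ were first listed
by Berger \cite{B}, in the form of semisimple symmetric pairs. Other routes to his list
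use restricted root systems (Helminck \cite{Hm}), admissible quadruplets (Huang
\cite{Hu}), double Vogan diagrams (Chuah and Huang \cite{CH}) and symmetric triads with
multiplicities (Baba and Ikawa \cite{BI}). The associated
$\bbZ_2\times\bbZ_2$-symmetric spaces were described by Bahturin and Goze \cite{BG} and
by Kollross \cite{Ko}. Huang and Yu \cite[Theorem 5.2]{HY} listed the Klein four
subgroups of $\Aut(\fru_0)$ up to conjugacy and proved that each is \emph{regular}: if
two of its involutions are conjugate, then they are conjugate in the centralizer of the
third. Their proof computes the centralizer of every involution, finds the classes of
involutions in it (56 in all for the exceptional algebras) and identifies these classes
in $\Aut(\fru_0)$. Regularity is then read from the lists.

In this paper we prove their theorem without these three computations. The class of an
involution $\theta$ under $\Int(\fru_0)$ is a compact symmetric space, so any other point
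$\sigma$ of it is joined to $\theta$ by a geodesic. This has two consequences. The
symmetry at the midpoint exchanges $\theta$ and $\sigma$, which gives regularity before
anything is classified. The geodesic lies in a maximal flat, which bounds the number of
Klein four subgroups having two conjugate involutions. In the exceptional algebras the
bounds add up to 22. A Klein four subgroup of the other kind needs three classes of
involutions, and Schur's lemma leaves room for one in type $\bf E_6$ and one in type
$\bf E_7$. So the 24 exceptional entries of the list, being pairwise non-conjugate,
exhaust all classes. The classical algebras need only linear algebra. The groups
$\Aut(\fru_0)^\Gamma$, also tabulated in \cite{HY}, are not part of the theorem and are
not treated here.

The ingredients have earlier sources. The closest is Panyushev \cite[\S2]{P}, who shows
that two commuting involutions conjugate under inner automorphisms always come from an
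anisotropic torus, and relates their product to the inner involutions attached to the
restricted root system. Proposition \ref{count} is a compact form of his observation. The
same idea underlies the polars of Chen and Nagano \cite{CN}, the signatures of roots of
Oshima and Sekiguchi \cite{OS} and the quadratic elements of \cite{Hm}. Midpoint
symmetries go back to Cartan. The use of norms to recognize involutions is standard
(cf.\ \cite{G}), the dimension count in Subsection \ref{exc} is that of \cite{Ko}, and
Subsection \ref{cla} is the usual matrix argument (cf.\ \cite{BG,HY}). Our contribution
is to deduce regularity from the midpoint, and to show that the count, together with
Corollary \ref{two}, already settles the conjugacy problem.

\section{Preliminaries and notations}

\subsection{Symmetric pairs}\label{facts}

Let $\fru_0$ be a compact simple Lie algebra with complexification $\frg$ and Killing
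form $B$. Put $G=\Aut(\fru_0)$ and $G_0=\Int(\fru_0)$, write $\sim$ for conjugacy in $G$,
and write $\exp X$ for $e^{\ad X}$. Thus $g\exp(X)g^{-1}=\exp(gX)$ for $g\in G$. The
group $G/G_0$ is $S_3$ in type $\bf D_4$, has order two in types ${\bf A}_n$ ($n\geq2$),
${\bf D}_n$ ($n\geq5$) and $\bf E_6$, and is trivial otherwise. The \emph{type} of a Klein
four subgroup is the unordered triple of the classes of its involutions. The subgroup is
\emph{special} if at least two of these classes coincide.

For an involution $\theta\in G$, let $\fru_0=\frk_0\oplus\frp_0$ be the decomposition
into its $\pm1$-eigenspaces, and let $K\subset G_0$ be the connected subgroup with Lie
algebra $\frk_0$. It centralizes $\theta$. Let $\fra_0$ be a maximal abelian subspace of
$\frp_0$. The non-zero weights of $\fra_0$ on $\frg$ form the restricted root system
$\Sigma$, with Weyl group $W(\Sigma)$. We use the following textbook facts
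(\cite[V.6, VII.2, VIII.5]{He}, \cite[IV.5, VI.5]{Kn}).
\begin{enumerate}
\item[(F1)] $G_0=\exp(\frp_0)K$.
\item[(F2)] Every $K$-orbit in $\frp_0$ meets $\fra_0$, and every element of $W(\Sigma)$
is induced by an element of $N_K(\fra_0)$.
\item[(F3)] The real $\frk_0$-module $\frp_0$ is irreducible.
\item[(F4)] The centralizer of a torus in a compact connected Lie group is connected.
\end{enumerate}

\subsection{Notations and involutions}\label{inv}

The classical algebras are $\fsu(n)$ and $\fsp(n)$ for $n\geq3$, $\fso(2n+1)$ for
$n\geq1$, and $\fso(2n)$ for $n\geq4$. On $\fsu(n)$, $\tau$ denotes complex conjugation.
Put $I_{p,q}=\diag(-I_p,I_q)$, $I'_{p,q}=\diag(I_{p,q},I_{p,q})$ and
\[
J_p=\begin{pmatrix}0&I_p\\-I_p&0\end{pmatrix},\qquad
K_p=\begin{pmatrix}0&J_p\\J_p&0\end{pmatrix},
\]
\[
\Gamma_{p,q,r,s}=\langle\diag(-I_p,-I_q,I_r,I_s),\ \diag(-I_p,I_q,-I_r,I_s)\rangle .
\]
By Cartan's classification, an involution of a classical algebra is conjugate to
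$\Ad I_{p,q}$ ({\bf AIII}, {\bf BDI}, {\bf CII}), $\tau$ ({\bf AI}), $\tau\Ad J_p$
({\bf AII}), $\Ad(\bi I)$ ({\bf CI}) or $\Ad J_p$ ({\bf DIII}).

For an exceptional algebra, fix a maximal torus $T\subset G_0$ and simple roots
$\alpha_j$ in Bourbaki's numbering, with coroots $H'_j$. So in type ${\bf E}_n$ the nodes
$1,3,4,\dots,n$ form a chain and $2$ is joined to $4$, and in type $\bf F_4$ the roots
$\alpha_1,\alpha_2$ are long. Let $Q\subset P$ be the coroot and coweight lattices. For
$\fre_7$ put $H'_0=(H'_2+H'_5+H'_7)/2\in P$. We write
\[ t_j=\exp(\pi iH'_j). \]
On $\fre_6$, $\tau$ denotes the diagram involution, which permutes the Chevalley
generators according to $(1\,6)(3\,5)$. Table \ref{T1} gives Cartan's classes of
involutions and their restricted root systems (\cite[VI.10, VI.11]{Kn},
\cite[Chapter X]{He}).

\begin{table}[ht]
\caption{Involutions of the exceptional algebras}\label{T1}
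\centering
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
$\fru_0$&$\theta$&&$\frk_0$&$\dim\frk_0$&$\Sigma$&$\nu(\Sigma)$\\ \hline
$\fre_6$&$\sigma_1=t_2$&{\bf EII}&$\fsu(6)\oplus\fsp(1)$&38&$F_4$&2\\
&$\sigma_2=t_1t_6$&{\bf EIII}&$\fso(10)\oplus i\bbR$&46&$BC_2$&2\\
&$\sigma_3=\tau$&{\bf EIV}&$\frf_4$&52&$A_2$&1\\
&$\sigma_4=\tau t_2$&{\bf EI}&$\fsp(4)$&36&$E_6$&2\\ \hline
$\fre_7$&$\sigma_1=t_2$&{\bf EVI}&$\fso(12)\oplus\fsp(1)$&69&$F_4$&2\\
&$\sigma_2=t_0$&{\bf EVII}&$\fre_6\oplus i\bbR$&79&$C_3$&2\\
&$\sigma_3=t_0t_1$&{\bf EV}&$\fsu(8)$&63&$E_7$&3\\ \hline
$\fre_8$&$\sigma_1=t_2$&{\bf EIX}&$\fre_7\oplus\fsp(1)$&136&$F_4$&2\\
&$\sigma_2=t_1t_2$&{\bf EVIII}&$\fso(16)$&120&$E_8$&2\\ \hline
$\frf_4$&$\sigma_1=t_1$&{\bf FI}&$\fsp(3)\oplus\fsp(1)$&24&$F_4$&2\\
&$\sigma_2=t_4$&{\bf FII}&$\fso(9)$&36&$BC_1$&1\\ \hline
$\frg_2$&$\sigma_1=t_1$&{\bf G}&$\fsp(1)\oplus\fsp(1)$&6&$G_2$&1\\ \hline
\end{tabular}
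\end{table}

In the last column, $\nu(\Sigma)$ is the number of $W(\Sigma)$-orbits of non-trivial
homomorphisms $\bbZ\Sigma\to\{\pm1\}$. It requires no new calculation. If $\Sigma$ is the
root system of a compact simple Lie algebra $\frs_0$, then $\Hom(\bbZ\Sigma,\{\pm1\})$ is
the $2$-torsion of a maximal torus of $\Int(\frs_0)$. Hence $\nu(\Sigma)$ is the number
of classes of involutions in $\Int(\frs_0)$, which is read from Cartan's list. (For $A_2$
and $E_6$ the inner representatives commute with $\tau$, so their classes do not split in
$\Int(\frs_0)$.) Finally, $BC_r$ has the same lattice and Weyl group as $B_r$.

To recognize the class of an involution in $T$, normalize the invariant inner product on
$P$ so that the shortest coroots satisfy $(H,H)=2$.

\begin{lemma}\label{norm}
Let $t=\exp(\pi iH)\neq1$ and $N=(H,H)$.
\begin{enumerate}
\item For $\frf_4,\fre_6,\fre_8$ and $H\in Q$, we have $t\sim\sigma_1$ if $N\equiv2$, and
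$t\sim\sigma_2$ if $N\equiv0\pmod4$.
\item For $\fre_7$ and $H\in P$, we have $t\sim\sigma_1$ if $H\in Q$, $t\sim\sigma_2$ if
$N\equiv\frac32$, and $t\sim\sigma_3$ if $N\equiv\frac72\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2$-torsion of $T$ is $P/2P$. Elements of $T$ which are conjugate in $G$ are
conjugate under $N_G(T)$, which acts on $P$ and $Q$ by isometries. Note that
\[ (H+2L,H+2L)=N+4\bigl((H,L)+(L,L)\bigr). \]
In (1) the index $[P:Q]$ is odd, so $P/2P=Q/2Q$. As $Q$ is integral, $N\bmod4$ is an
invariant of the class of $t$. In (2) we have $2P\subset Q$, so the condition $H\in Q$ is
invariant. If $H\notin Q$, then $(H,L)$ and $(L,L)$ are both in $\bbZ$ for $L\in Q$, and
both in $\frac12+\bbZ$ for $L\in P\setminus Q$. So $N\bmod4$ is again invariant. These
invariants take the stated, distinct, values on the inner representatives in Table
\ref{T1}.
\end{proof}

\section{Conjugate involutions}

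In this section we prove regularity and bound the number of special subgroups. First we
compare conjugacy in $G$ with conjugacy under $G_0$.

\begin{lemma}\label{inner}
Let $\theta\sim\sigma$ be commuting involutions which are not conjugate under $G_0$. Then
$\fru_0=\fso(2n)$ and, after conjugating the pair in $G$, we have $\theta=\Ad x$ and
$\sigma=\Ad y$ with $x,y\in O(2n)$ and $x^2=y^2=-1$.
\end{lemma}

\begin{proof}
Write $\sigma=g\theta g^{-1}$. By hypothesis, no element of $gG_0$ commutes with
$\theta$. If $\theta$ were outer, the images of $\theta$ and $\sigma$ would be commuting
involutions of $G/G_0\subset S_3$, hence equal. The image of $g$ would centralize this
transposition, so $gG_0$ would contain $1$ or $\theta$. Thus $\theta$ is inner. Types
$\bf A$ and $\bf E_6$ are excluded because their inner representatives commute with
$\tau$. For $\fso(2n)$ with $n\geq5$, the involution $\Ad I_{p,q}$ commutes with the
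outer automorphism $\Ad I_{1,2n-1}$, so only the class {\bf DIII} remains.

For $\fso(8)$, the group $G_0=SO(8)/\{\pm1\}$ has four classes of involutions. That of
$\Ad I_{4,4}$ is $G$-stable, being the only one with $\dim\frk_0=12$. The others are the
class of $\Ad I_{2,6}$ and the two classes of complex structures. They are represented by
$\exp(\pi i\varpi)$ for the fundamental coweights $\varpi$ at the three ends of the
Dynkin diagram, so $G/G_0$ induces all their permutations. Any two of them can therefore
be moved to the two classes of complex structures.
\end{proof}

\begin{prop}\label{swap}
If $\theta\sim\sigma$ are commuting involutions, then conjugation by some element of $G$
exchanges them. In particular, every Klein four subgroup of $G$ is regular.
\end{prop}

\begin{proof}
Suppose that $\theta$ and $\sigma$ are conjugate under $G_0$. By (F1) there is
$X\in\frp_0$ with
\begin{equation}\label{geo}
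\sigma=\exp(X)\,\theta\exp(-X)=\exp(2X)\,\theta .
\end{equation}
The midpoint $m=\exp(X)\theta$ satisfies $m^2=1$ and $m\theta m=\exp(2X)\theta=\sigma$.
So it exchanges $\theta$ and $\sigma$.

Otherwise take $x,y$ as in Lemma \ref{inner}. Then $xy=\pm yx$. If $xy=-yx$, put
$m=(x+y)/\sqrt2$. If $xy=yx$, then $\bbR^{2n}$ is the orthogonal sum of the $x$-stable
subspaces $V_\pm=\ker(y\mp x)$. In this case let $m$ be the identity on $V_+$ and an
isometric complex conjugation on $(V_-,x)$. In both cases $m\in O(2n)$, $mx=ym$ and
$my=xm$.

Finally, an element which exchanges $\theta$ and $\sigma$ centralizes
$\theta\sigma=\sigma\theta$.
\end{proof}

\begin{prop}\label{count}
Let $\fru_0$ be exceptional and let $\theta$ be an involution with restricted root system
$\Sigma$. The Klein four subgroups containing two distinct conjugates of $\theta$ form at
most $\nu(\Sigma)$ conjugacy classes.
\end{prop}

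\begin{proof}
Such a subgroup is conjugate to $\langle\theta,\sigma\rangle$ with $\sigma\sim\theta$. By
Lemma \ref{inner}, $\sigma$ has the form \eqref{geo}, and by (F2) we may conjugate by $K$
so that $X\in\fra_0$. The subgroup is then $\langle\theta,a\rangle$, where
$a=\sigma\theta=\exp(2X)$ has order two. The element $a$ acts on the $\lambda$-weight
space of $\fra_0$ in $\frg$ by the scalar $e^{\lambda(2X)}$. So it is determined by the
non-trivial homomorphism
\[ \varepsilon_a:\bbZ\Sigma\to\{\pm1\},\qquad \lambda\mapsto e^{\lambda(2X)}. \]
If $\varepsilon_a$ and $\varepsilon_{a'}$ lie in one $W(\Sigma)$-orbit, then by (F2) an
element of $N_K(\fra_0)$ conjugates $a$ to $a'$. This element centralizes $\theta$.
\end{proof}

Adding up the last column of Table \ref{T1}, we get the following bounds.

\begin{corollary}\label{special}
For $\fre_6,\fre_7,\fre_8,\frf_4,\frg_2$, the special Klein four subgroups form at most
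$7,7,4,3,1$ conjugacy classes respectively.
\end{corollary}

\section{Restriction to a symmetric subalgebra}

A non-special subgroup meets three classes of involutions, so among the exceptional
algebras only $\fre_6$ and $\fre_7$ can have one. We treat these two together, using a
well-known consequence of Schur's lemma. For an involution $\theta$, let $\frz_0$ be the
center of $\frk_0$. By Cartan's list $\dim\frz_0\leq1$.

\begin{prop}\label{schur}
Let $C\subset G$ be the subgroup acting trivially on $\frk_0$. If $\frz_0=0$, then
$C=\langle\theta\rangle$. Otherwise $C$ is the circle $\exp\frz_0$. In both cases
$\theta$ is the only involution in $C$.
\end{prop}

\begin{proof}
Let $D$ be the algebra of endomorphisms of the $\frk_0$-module $\frp_0$. It is closed
under transposition with respect to $B$, and by (F3) its symmetric elements are scalars.
If $A\in D$ is skew, then for $Z\in\frk_0$ and $X,Y\in\frp_0$ we have
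\[ B(Z,[AX,Y]+[X,AY])=B(A[Z,X],Y)+B([Z,X],AY)=0. \]
Hence $A$, extended by zero on $\frk_0$, is a derivation of $\fru_0$. It is inner,
commutes with $\theta$ and kills $\frk_0$, so it lies in $\ad\frz_0$. Thus
$D=\bbR\oplus(\ad\frz_0)|_{\frp_0}$, which is $\bbR$ or $\bbC$. Restriction to $\frp_0$
embeds $C$ in the group of orthogonal elements of $D$, and $\langle\theta\rangle$,
respectively $\exp\frz_0$, already maps onto this group.
\end{proof}

\begin{corollary}\label{two}
Let $(\fru_0,\theta)$ be $(\fre_6,\sigma_3)$ or $(\fre_7,\sigma_2)$. Let $\mathcal F$ be
the set of Klein four subgroups which contain $\theta$ and act trivially on $\frz_0$.
Then $\mathcal F$ meets at most two conjugacy classes, and it meets every class of
non-special subgroups.
\end{corollary}

\begin{proof}
Here $\frk_0=\frs_0\oplus\frz_0$ with $\frs_0=\frf_4$ or $\fre_6$. Let
$\langle\theta,\sigma\rangle\in\mathcal F$. By Proposition \ref{schur}, $\sigma$
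centralizes $C$ and is not in $C$, so $\sigma|_{\frs_0}$ has order two. This restriction
is inner. For $\frs_0=\frf_4$ that is automatic. For $\frs_0=\fre_6$, the group $G$ is
connected, and the centralizer of the circle $C$ has Lie algebra $\frk_0$ because
$\theta\in C$. By (F4) this centralizer is $K$, so $\sigma\in K$.

The restriction determines the subgroup. Indeed, if
$\langle\theta,\sigma'\rangle\in\mathcal F$ and $\sigma'|_{\frs_0}=\sigma|_{\frs_0}$,
then $\sigma'=c\sigma$ with $c\in C$. Squaring gives $c^2=1$, so
$c\in\langle\theta\rangle$. Now $K$ preserves $\mathcal F$ and maps onto $\Int(\frs_0)$,
which has two classes of involutions. This proves the first assertion.

Let $\Gamma$ be non-special. For $\fre_7$ it meets all three classes of involutions. For
$\fre_6$ there are only two inner classes, so $\Gamma\not\subset G_0$, and the two outer
elements of $\Gamma$ represent both outer classes. So we may assume
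$\Gamma=\langle\theta,\sigma\rangle$. If $\Gamma\notin\mathcal F$, then $\frz_0\neq0$ and
$\sigma$ acts on it by $-1$. Writing $\theta=\exp(2Z)$ with $Z\in\frz_0$, we get
$\exp(Z)\sigma\exp(-Z)=\theta\sigma$, which makes $\Gamma$ special. Hence
$\Gamma\in\mathcal F$.
\end{proof}

\section{Klein four subgroups of $\Aut(\fru_0)$}

Tables \ref{T2} and \ref{T3} list the subgroups of \cite[Tables 3 and 4]{HY}, with their
fixed point subalgebras and types. We derive the first table, verify the entries of the
second, and then prove the theorem.

\subsection{Classical cases}\label{cla}

In Table \ref{T2} a matrix stands for the automorphism it induces. The parameters are
positive, except that one parameter of $\Gamma_{p,q,r,s}$ may be zero. Repetitions occur,
for example through permuting the parameters or through triality.

\begin{table}[ht]
\caption{Klein four subgroups: classical algebras}\label{T2}
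\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
$\fru_0$&$\Gamma$&$\fru_0^\Gamma$&Type&Case\\ \hline
$\fsu(p+q+r+s)$&$\Gamma_{p,q,r,s}$&
$\frs(\fru(p)\oplus\fru(q)\oplus\fru(r)\oplus\fru(s))$&AIII-AIII-AIII&(a)\\
$\fsu(2p)$&$\langle I_{p,p},J_p\rangle$&$\fsu(p)$&AIII-AIII-AIII&(c)\\
$\fsu(p+q)$&$\langle I_{p,q},\tau\rangle$&$\fso(p)\oplus\fso(q)$&AI-AI-AIII&(e)\\
$\fsu(2p+2q)$&$\langle I'_{p,q},\tau J_{p+q}\rangle$&$\fsp(p)\oplus\fsp(q)$&
AII-AII-AIII&(e)\\
$\fsu(2p)$&$\langle J_p,\tau\rangle$&$\fru(p)$&AI-AII-AIII&(f)\\ \hline
$\fso(p+q+r+s)$&$\Gamma_{p,q,r,s}$&
$\fso(p)\oplus\fso(q)\oplus\fso(r)\oplus\fso(s)$&BDI-BDI-BDI&(a)\\
$\fso(2p+2q)$&$\langle I'_{p,q},J_{p+q}\rangle$&$\fru(p)\oplus\fru(q)$&DI-DIII-DIII&(b)\\
$\fso(2p)$&$\langle I_{p,p},J_p\rangle$&$\fso(p)$&DI-DI-DIII&(c)\\
$\fso(4p)$&$\langle J_{2p},K_p\rangle$&$\fsp(p)$&DIII-DIII-DIII&(d)\\ \hline
$\fsp(p+q+r+s)$&$\Gamma_{p,q,r,s}$&
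$\fsp(p)\oplus\fsp(q)\oplus\fsp(r)\oplus\fsp(s)$&CII-CII-CII&(a)\\
$\fsp(p+q)$&$\langle I_{p,q},\bi I\rangle$&$\fru(p)\oplus\fru(q)$&CI-CI-CII&(b)\\
$\fsp(2p)$&$\langle\bj J_p,\bi I\rangle$&$\fsp(p)$&CI-CII-CII&(c)\\
$\fsp(p)$&$\langle\bi I,\bj I\rangle$&$\fso(p)$&CI-CI-CI&(d)\\ \hline
\end{tabular}
\end{table}

\subsubsection{Types $\bf B$, $\bf C$, $\bf D$}
Here $G$ is $O(n)/\{\pm1\}$ or $Sp(n)/\{\pm1\}$, unless $\fru_0=\fso(8)$. In that case
$O(8)/\{\pm1\}$ is the preimage in $G$ of a Sylow $2$-subgroup of $S_3$, so it contains a
conjugate of any Klein four subgroup $\Gamma$. We may therefore lift two generators of
$\Gamma$ to isometries $x,y$ of $V=\bbR^n$ or $\bbH^n$, with $x^2=\pm1$, $y^2=\pm1$ and
$xy=\pm yx$. The number of $-1$'s among $x^2,y^2,(xy)^2$ is even if $x,y$ commute, and
odd otherwise. After a change of generators there are four cases.
\begin{enumerate}
\item[(a)] $xy=yx$, $x^2=y^2=1$. The four joint eigenspaces give $\Gamma_{p,q,r,s}$. At
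most one is zero, since none of $x,y,xy$ is $\pm1$.
\item[(b)] $xy=yx$, $x^2=1$, $y^2=-1$. On each eigenspace of $x$, a suitable orthonormal
basis makes $y$ equal to some $J_m$ (over $\bbR$) or to $\bi I$ (over $\bbH$).
\item[(c)] $xy=-yx$, $x^2=1$, $y^2=-1$. Then $y$ exchanges the eigenspaces of $x$. An
orthonormal basis $(v_j)$ of $\ker(x+1)$, followed by $(-yv_j)$, gives $x=I_{p,p}$ and
$y=J_p$.
\item[(d)] $xy=-yx$, $x^2=y^2=-1$. Over $\bbR$, the space $V$ is an orthogonal sum of
subspaces with orthonormal bases $v,xv,yv,xyv$. Over $\bbH$, take $x=\bi I$. Then
$y=M\bj$ with $M\in U(n)$ and $M\overline M=1$. So $v\mapsto M\bar v$ is a real structure
on $\bbC^n$, and conjugation by $U(n)$ makes $M=I$.
\end{enumerate}
Up to isometry, the pair $(x,y)$ is thus determined by the dimensions of the eigenspaces
of $x$ in (b), and by $V$ in (c) and (d). It is therefore conjugate to the pair in Table
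\ref{T2} with the same relations and dimensions.

\subsubsection{Type $\bf A$}
Here $G$ is the group of unitary and antiunitary maps of $\bbC^n$ modulo scalars. One
generator of $\Gamma$ can be taken inner and lifted to a unitary $x$ with $x^2=1$. Let
$y$ lift another generator. Then $yxy^{-1}=\lambda x$ for a scalar $\lambda$, and
squaring gives $\lambda=\pm1$. If $y$ is unitary, rescale it so that $y^2=\lambda$, and
argue as in (a) or (c). If $y$ is antiunitary, the scalar $y^2$ commutes with $y$, so
$y^2=\pm1$. There are two more cases.
\begin{enumerate}
\item[(e)] $\lambda=1$. Then $y$ is a real structure on both eigenspaces of $x$, or a
quaternionic structure on both. This gives $\langle I_{p,q},\tau\rangle$ or
$\langle I'_{p,q},\tau J_{p+q}\rangle$.
\item[(f)] $\lambda=-1$. As $(xy)^2=-y^2$, we may assume $y^2=1$. Then $ix$ commutes with
$y$ and is an orthogonal complex structure on the real space $\ker(y-1)$. This gives
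$\langle J_p,\tau\rangle$.
\end{enumerate}

In all six cases $\fru_0^\Gamma$ is the commutant of $x,y$ in $\fru_0$, and the type is
read from the lifts $x,y,xy$ and their squares. This gives the other columns of Table
\ref{T2}.

\subsection{Exceptional cases}\label{exc}

For $\fre_7$ we need one more element. The root homomorphisms $SU(2)\to G$ of the
mutually orthogonal roots $\alpha_2,\alpha_5,\alpha_7$ commute. Their product $\varphi$
sends $\diag(i,-i)$ to $t_0$, hence $-I$ to $1$, so its image is a copy of $SO(3)$. Put
$\omega=\varphi(J_1)$. Then $t_0,\omega,t_0\omega$ are the half-turns about three
perpendicular axes.

\begin{table}[ht]
\caption{Klein four subgroups: exceptional algebras}\label{T3}
\centering\small
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$\fru_0$&$\Gamma$&Type&$\fru_0^\Gamma$&$\theta$&$\dim\fru_0^\Gamma$\\ \hline
$\fre_6$&$\Gamma_1=\langle t_2,t_4\rangle$&\ty111&
$\fsu(3)^2\oplus(i\bbR)^2$&$\sigma_1$&$17+1$\\
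&$\Gamma_2=\langle t_4,t_3t_4t_5\rangle$&\ty112&
$\fsu(4)\oplus\fsp(1)^2\oplus i\bbR$&$\sigma_1$&$19+3$\\
&$\Gamma_3=\langle t_1t_2,t_1t_4\rangle$&\ty122&
$\fsu(5)\oplus(i\bbR)^2$&$\sigma_1$&$25+1$\\
&$\Gamma_4=\langle t_1t_6,t_3t_5\rangle$&\ty222&
$\fso(8)\oplus(i\bbR)^2$&$\sigma_2$&$29+1$\\
&$\Gamma_5=\langle t_2,\tau\rangle$&\ty134&$\fsp(3)\oplus\fsp(1)$&$\sigma_3$&$24$\\
&$\Gamma_6=\langle t_2,\tau t_4\rangle$&\ty144&$\fso(6)\oplus i\bbR$&$\sigma_4$&$16$\\
&$\Gamma_7=\langle t_1t_6,\tau\rangle$&\ty233&$\fso(9)$&$\sigma_3$&$36$\\
&$\Gamma_8=\langle t_1t_6,\tau t_2\rangle$&\ty244&$\fso(5)^2$&$\sigma_4$&$20$\\ \hline
$\fre_7$&$\Gamma_1=\langle t_2,t_4\rangle$&\ty111&
$\fsu(6)\oplus(i\bbR)^2$&$\sigma_1$&$36+1$\\
&$\Gamma_2=\langle t_2,t_3\rangle$&\ty111&$\fso(8)\oplus\fsp(1)^3$&$\sigma_1$&$34+3$\\
&$\Gamma_3=\langle t_2,t_0\rangle$&\ty122&$\fso(10)\oplus(i\bbR)^2$&$\sigma_2$&$46+1$\\
&$\Gamma_4=\langle t_1,t_0\rangle$&\ty123&
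$\fsu(6)\oplus\fsp(1)\oplus i\bbR$&$\sigma_2$&$38+1$\\
&$\Gamma_5=\langle t_2,t_0t_1\rangle$&\ty133&$\fsu(4)^2\oplus i\bbR$&$\sigma_3$&$31$\\
&$\Gamma_6=\langle t_0,\omega\rangle$&\ty222&$\frf_4$&$\sigma_2$&$52+0$\\
&$\Gamma_7=\langle t_0,\omega t_1\rangle$&\ty233&$\fsp(4)$&$\sigma_2$&$36+0$\\
&$\Gamma_8=\langle t_0t_1,\omega t_3\rangle$&\ty333&$\fso(8)$&$\sigma_3$&$28$\\ \hline
$\fre_8$&$\Gamma_1=\langle t_2,t_4\rangle$&\ty111&
$\fre_6\oplus(i\bbR)^2$&$\sigma_1$&$79+1$\\
&$\Gamma_2=\langle t_2,t_1\rangle$&\ty112&$\fso(12)\oplus\fsp(1)^2$&$\sigma_1$&$69+3$\\
&$\Gamma_3=\langle t_2,t_1t_4\rangle$&\ty122&$\fsu(8)\oplus i\bbR$&$\sigma_1$&$63+1$\\
&$\Gamma_4=\langle t_1t_2,t_1t_5\rangle$&\ty222&$\fso(8)^2$&$\sigma_2$&$56$\\ \hline
$\frf_4$&$\Gamma_1=\langle t_1,t_2\rangle$&\ty111&
$\fsu(3)\oplus(i\bbR)^2$&$\sigma_1$&$9+1$\\
&$\Gamma_2=\langle t_2,t_3\rangle$&\ty112&$\fso(5)\oplus\fsp(1)^2$&$\sigma_1$&$13+3$\\
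&$\Gamma_3=\langle t_3,t_4\rangle$&\ty222&$\fso(8)$&$\sigma_2$&$28$\\ \hline
$\frg_2$&$\Gamma_1=\langle t_1,t_2\rangle$&\ty111&$(i\bbR)^2$&$\sigma_1$&$1+1$\\ \hline
\end{tabular}
\end{table}

\subsubsection{Involution types}
For elements of $T$ we apply Lemma \ref{norm}. In type ${\bf E}_n$, a sum of distinct
simple coroots has $N$ equal to twice the number of components of the corresponding
subdiagram. In type $\bf F_4$, we have $N=2$ for $H'_1$, $H'_2$, $H'_1+H'_2$,
$H'_2+H'_3$, and $N=4$ for $H'_3$, $H'_4$, $H'_3+H'_4$. In type $\bf E_7$ we also use
\[ (H'_0,H'_0)=\tfrac32,\qquad(H'_0,H'_2)=1,\qquad(H'_0,H'_1)=(H'_0,H'_3)=0, \]
which give $t_0t_2\sim\sigma_2$ and $t_0t_1t_2\sim t_0t_3\sim t_0t_1t_3\sim\sigma_3$.

Elements outside $T$ occur only for $\fre_6$ and $\fre_7$. For $\fre_6$, the subgroup of
type $A_2$ belonging to $\alpha_2,\alpha_4$ centralizes $\tau$, and $t_2,t_4,t_2t_4$ are
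conjugate in it. Also $t_1\tau t_1^{-1}=\tau t_1t_6$. Hence
\[ \tau t_1t_6\sim\tau=\sigma_3,\qquad
\tau t_4\sim\tau t_2t_4\sim\tau t_1t_2t_6\sim\tau t_2=\sigma_4. \]
For $\fre_7$, the elements $t_0,\omega,t_0\omega$ are conjugate in the image of
$\varphi$. This image centralizes $t_1$ and $t_3$, as $\alpha_1,\alpha_3$ are orthogonal
to $\alpha_2,\alpha_5,\alpha_7$. Hence
\[ \omega t\sim t_0\omega t\sim t_0t\qquad\text{for }t\in\langle t_1,t_3\rangle. \]
So each entry of Table \ref{T3} is a Klein four subgroup of the stated type.

\subsubsection{Fixed point subalgebras}
The joint eigenspace decomposition gives
\[ 2\dim\fru_0^\Gamma=\sum_{1\neq\gamma\in\Gamma}\dim\fru_0^\gamma-\dim\fru_0, \]
so the type determines $\dim\fru_0^\Gamma$. For $\frg_2$ it is $2$, and $\fru_0^\Gamma$
is the Lie algebra of $T$. In the other cases take $\theta\in\Gamma$ in the class shown
in Table \ref{T3}. Then $\fru_0^\Gamma$ is the fixed algebra of an involution of
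$\frk_0=\fru_0^\theta$, which preserves each summand of $\frk_0$ in Table \ref{T1}.
Moreover $\fru_0^\Gamma$ has full rank if $\Gamma\subset T$. By Cartan's list, the
symmetric subalgebras of the classical summands have the following dimensions, each
attained by one isomorphism type; for $\fsu(6)$ only those of full rank are needed.
\[
\begin{array}{ll@{\qquad}ll}
\fsp(1):&1&\fso(9):&16,18,22,28\\
\fsp(3):&9,13&\fso(10):&20,21,24,25,29,36\\
\fsp(4):&16,20,24&\fso(12):&30,31,34,36,39,46,55\\
\fsu(6):&17,19,25&\fso(16):&56,57,60,\dots\\
\fsu(8):&28,31,33,36,39,49&&
\end{array}
\]
Those of the exceptional summands are in Table \ref{T1}. A summand may also be fixed
entirely, and a center contributes $0$ or $1$. With one exception, there is only one way
to divide $\dim\fru_0^\Gamma$ among the summands. It is shown in the last column of Table
\ref{T3}, and it identifies $\fru_0^\Gamma$.

The exception is $37=36+1=34+3$, for $\Gamma_1$ and $\Gamma_2$ in type $\bf E_7$. The
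roots which are even on $H'_2$ are $\pm\alpha_2$ and those orthogonal to $\alpha_2$. So
the ideal $\fsp(1)$ of $\fre_7^{t_2}$ is that of the root $\alpha_2$. It is fixed
pointwise by $t_3$ and not by $t_4$, which decides both rows.

\subsection{The classification}

\begin{theorem}[Huang--Yu]\label{main}
Let $\fru_0$ be a compact simple Lie algebra. Every Klein four subgroup of
$\Aut(\fru_0)$ is regular and is conjugate to a subgroup in Table \ref{T2} or Table
\ref{T3}. No two subgroups in Table \ref{T3} are conjugate.
\end{theorem}

\begin{proof}
Regularity is Proposition \ref{swap}, and the classical algebras were treated in
Subsection \ref{cla}. For each exceptional algebra the entries of Table \ref{T3} have
distinct types, apart from $\Gamma_1$ and $\Gamma_2$ for $\fre_7$, whose fixed point
subalgebras are not isomorphic. So they are pairwise non-conjugate. The numbers of
special entries are $7,7,4,3,1$. By Corollary \ref{special}, they represent all special
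subgroups.

Non-special subgroups occur only for $\fre_6$ and $\fre_7$. For $\fre_6$, the family
$\mathcal F$ of Corollary \ref{two} contains $\Gamma_5$ and $\Gamma_7$. For $\fre_7$, it
contains $\Gamma_3$ and $\Gamma_4$, since these lie in $T\subset K$. By that corollary,
every non-special subgroup is conjugate to one of these entries, hence to $\Gamma_5$ for
$\fre_6$ and to $\Gamma_4$ for $\fre_7$.
\end{proof}

The count of ordered pairs, from which the theorem is deduced in \cite{HY}, now follows
from it. By Proposition \ref{swap}, the normalizer of $\Gamma$ induces exactly those
permutations of its three involutions which preserve their classes. So $\Gamma$ accounts
for $1$, $3$ or $6$ classes of ordered pairs, according as its involutions lie in one,
two or three classes. Table \ref{T3} then gives Berger's numbers.

\begin{corollary}
For $\fre_6,\fre_7,\fre_8,\frf_4,\frg_2$, the ordered pairs of distinct commuting
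involutions form $23,19,8,5,1$ conjugacy classes respectively.
\end{corollary}

\begin{thebibliography}{Hm}

\bibitem[BI]{BI} K. Baba and O. Ikawa,
\emph{Compact symmetric triads and symmetric triads with multiplicities},
arXiv:2506.02511.

\bibitem[BG]{BG} Y. Bahturin and M. Goze,
\emph{$\bbZ_2\times\bbZ_2$-symmetric spaces},
Pacific J. Math. \textbf{236} (2008), 1--21.

\bibitem[B]{B} M. Berger,
\emph{Les espaces sym\'etriques noncompacts},
Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{74} (1957), 85--177.

\bibitem[CN]{CN} B.-Y. Chen and T. Nagano,
\emph{Totally geodesic submanifolds of symmetric spaces, II},
Duke Math. J. \textbf{45} (1978), 405--425.

\bibitem[CH]{CH} M.-K. Chuah and J.-S. Huang,
\emph{Double Vogan diagrams and semisimple symmetric spaces},
Trans. Amer. Math. Soc. \textbf{362} (2010), 1721--1750.

\bibitem[G]{G} R. L. Griess, Jr.,
\emph{Elementary abelian $p$-subgroups of algebraic groups},
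Geom. Dedicata \textbf{39} (1991), 253--305.

\bibitem[He]{He} S. Helgason,
\emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, New York, 1978.

\bibitem[Hm]{Hm} A. G. Helminck,
\emph{Algebraic groups with a commuting pair of involutions and semisimple symmetric
spaces}, Adv. Math. \textbf{71} (1988), 21--91.

\bibitem[Hu]{Hu} J.-S. Huang,
\emph{Admissible square quadruplets and semisimple symmetric spaces},
Adv. Math. \textbf{165} (2002), 101--123.

\bibitem[HY]{HY} J.-S. Huang and J. Yu,
\emph{Klein four-subgroups of Lie algebra automorphisms},
Pacific J. Math. \textbf{262} (2013), 397--420. Theorem and table numbers refer to the
2011 preprint, arXiv:1108.2397.

\bibitem[Kn]{Kn} A. W. Knapp,
\emph{Lie groups beyond an introduction}, second edition,
Progress in Mathematics 140, Birkh\"auser, Boston, 2002.

\bibitem[Ko]{Ko} A. Kollross,
\emph{Exceptional $\bbZ_2\times\bbZ_2$-symmetric spaces},
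Pacific J. Math. \textbf{242} (2009), 113--130.

\bibitem[OS]{OS} T. Oshima and J. Sekiguchi,
\emph{Eigenspaces of invariant differential operators on an affine symmetric space},
Invent. Math. \textbf{57} (1980), 1--81.

\bibitem[P]{P} D. I. Panyushev,
\emph{Commuting involutions and degenerations of isotropy representations},
Transform. Groups \textbf{18} (2013), 507--537; arXiv:1104.5472.

\end{thebibliography}
\end{document}
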